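# Optimality of linear shrinkage among all estimators in families of distributions with quadratic variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the simultaneous estimation of many means when each observation is known only to be unbiased and to have a given quadratic variance function. Existing theory for this model finds the best estimator within a class of linear shrinkage rules. We prove that linear shrinkage is optimal among all estimators, whatever the distribution of the data. The reason is that every marginal distribution allowed by the model also arises from a hierarchical model with the same variance function and an exactly linear Bayes rule. In that model, a nonparametric empirical Bayes rule loses against linear shrinkage exactly as much as it gains in the model for which it was designed. For fixed means and unequal sample sizes, we find the optimal limiting risk and show that a blockwise estimator attains it. Quadratic variance functions are the only smooth positive ones for which linear rules are always optimal. For other models with bounded observations, we obtain an optimal estimator by minimizing a conservative estimate of risk.

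## 1. Introduction

Two ways of pooling information across estimation problems have developed side by side. The first is linear shrinkage, which goes back to Stein (1956), James and Stein (1961) and Efron and Morris (1973). Its justification requires only two moments, as was recognized by Bühlmann (1967), Hartigan (1969) and Robbins (1983). For heteroscedastic data, Xie, Kou and Brown (2012, 2016) chose the amount of shrinkage by minimizing an unbiased risk estimate (URE). Their 2016 paper proves asymptotic optimality within a class of linear rules, assuming only a quadratic variance function and moment bounds. Weinstein et al. (2018) enlarged the class in the normal model.

The second way is nonparametric empirical Bayes, which aims at the full Bayes rule (Robbins, 1956; Brown and Greenshtein, 2009; Jiang and Zhang, 2009). For normal noise and bounded priors, its optimal regret rate is now known (Chen and Wu, 2026) and is attained by a constrained nonparametric maximum likelihood estimator (Hundrieser and Manole, 2026). Chen, Deb and Ignatiadis (2026) extend regret guarantees to nearly normal noise. These methods can do much better than linear rules, but they rely on the shape of the noise distribution. Hull and Kolesár (2026) point out that the higher moments of the data mix those of the noise with those of the prior, and they describe linear shrinkage as trading efficiency for robustness.

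This article asks whether that trade is necessary. A large sample reveals the whole marginal distribution of the data, including any skewness or clustering. Can some estimator use this information to improve on linear shrinkage, when only the variance function of the noise is known?

Classical minimax results do not answer the question. Within an exponential family, conjugate priors give linear Bayes rules (Jewell, 1974), and essentially only they do (Diaconis and Ylvisaker, 1979). Linear rules are therefore minimax over priors with two given moments (Morris, 1983). But the least favorable prior produces one particular marginal distribution, and the data will usually rule it out.

We show that the answer is no for every marginal distribution. Each one has a *linear twin*: a hierarchical model with that marginal, the prescribed variance function and a linear Bayes rule. Even a statistician who is told the marginal distribution cannot exclude the twin. It follows that the optimality of linear URE methods is not an effect of restricting the competitors.

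Section 2 presents the twin theorem and its finite-sample consequences. Section 3 treats fixed means with unequal sample sizes. Section 4 shows that the phenomenon characterizes quadratic variance functions, and gives an optimal estimator for models that may have no unbiased risk estimate, a case left open by Xie, Kou and Brown (2016, Section 7). Section 5 is a summary, and the proofs are in the Appendix.

## 2. Linear twins of distributions with quadratic variance function

Let $I\subset\mathbb R$ be a closed interval, possibly unbounded, and let
$$V(\theta)=\nu_0+\nu_1\theta+\nu_2\theta^2$$
be nonnegative on $I$. We observe independent $Y_i\sim Q_i$, $i=1,\dots,p$. Each $Q_i$ is a distribution on $I$ with mean $\theta_i$ and variance $V(\theta_i)/\tau_i$, and nothing else is known about it. The $\tau_i$ are known and lie in $T=[\tau_0,\infty)$, where $\tau_0>0$ and $\tau_0+\nu_2>0$.

This setting contains the location-scale families with finite variance and the six natural exponential families of Morris (1982), with at least two trials in the binomial case. The statistic
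$$U_{\tau_i}(Y_i),\qquad\text{where}\quad U_\tau(y)=\frac{V(y)}{\tau+\nu_2},$$
is unbiased for $\operatorname{Var}(Y_i)$.

We call $(\tau_i,Q_i)_{i\le p}$ a *configuration*. An estimator $\delta$ is any measurable function of all the $\tau_i$ and $Y_i$ with values in $\mathbb R^p$. Its loss and risk are
$$l_p(\delta)=\frac1p\sum_{i=1}^p(\delta_i-\theta_i)^2,\qquad R_p(\delta)=E\,l_p(\delta).$$

Consider first a single coordinate. Fix $\tau$ and a distribution $F$ on $I$ with mean $m$ and finite variance $S$, and put $v=\int U_\tau\,dF$. A *model for* $(F,\tau)$ is a joint distribution of $(\theta,Y)$ on $I\times I$ such that
$$Y\sim F,\qquad E(Y\mid\theta)=\theta,\qquad \operatorname{Var}(Y\mid\theta)=V(\theta)/\tau. \tag{2.1}$$
In any model, $E(Y-\theta)^2=v$ and $S=v+\operatorname{Var}(\theta)$. Hence a model can exist only if $v\le S$. Define
$$b=\frac vS,\qquad L(y)=(1-b)y+bm,\qquad \rho=v(1-b), \tag{2.2}$$
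with $b=1$ when $S=0$. Since $E(Y-\theta)(Y-m)=v$, every model satisfies
$$E\{L(Y)-\theta\}^2=v-2bv+b^2S=\rho. \tag{2.3}$$
The rule $L$ is the familiar best linear rule. Our main result says that it is always a Bayes rule.

**Theorem 2.1.** *For every $(F,\tau)$ with $v\le S$, there is a model for $(F,\tau)$ in which $E(\theta\mid Y)=L(Y)$.*

We call such a model a *linear twin*. The proof also covers vector observations. There $I=\mathbb R^d$, the function $V(\theta)=\nu_0+\langle\nu_1,\theta\rangle+\nu_2|\theta|^2$ is nonnegative everywhere, and variance means the trace of the covariance matrix.

The twin does not rely on tails heavier than those of the data. Because $\theta=E(Y\mid\theta)$, Jensen's inequality gives $E(Y-\theta)^4\le16E(Y-m)^4$. If the data are bounded, so is the noise.

**Example 1.** Let $V\equiv1$ and $\tau=1$, and let $F$ be uniform on $\{-3,-1,1,3\}$. Then $L(y)=0.8y$ and $\rho=0.8$. The obvious model takes $\theta=\pm2$ with noise $\pm1$. In it, the rule $2\operatorname{sign}(y)$ has risk zero.

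Another model takes $\theta=0$ with probability $1/2$, in which case $Y=\pm1$, and $\theta=\pm\sqrt8$ with probability $1/4$ each, in which case $Y\in\{-3,3\}$. Mixing the two models with weights $2/5$ and $3/5$ gives $E(\theta\mid Y)=0.8Y$. In this twin, $2\operatorname{sign}(y)$ has risk $1.6$, which is worse than not shrinking at all.

Now fix pairs $(F_i,\tau_i)$, $i=1,\dots,p$, each with $v\le S$. Let $L_i$ and $\rho_i$ be given by (2.2), and let $\bar\rho=p^{-1}\sum_i\rho_i$. By a *product model* we mean that the $(\theta_i,Y_i)$ are independent and follow models for the $(F_i,\tau_i)$. For an estimator $\delta$, put
$$\Delta(\delta)=\frac1p\sum_{i=1}^pE\{\delta_i(\mathbf Y)-L_i(Y_i)\}^2.$$
This number is the same in all product models.

**Corollary 2.2.** *The following hold for every $p$ and every $\delta$, even if $\delta$ depends on $F_1,\dots,F_p$.*

*(a) The rule $(L_i)$ has risk $\bar\rho$ in every product model, while $\delta$ has risk $\bar\rho+\Delta(\delta)$ in the product of the twins. Thus $(L_i)$ is the almost surely unique minimax estimator.*

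*(b) In every product model, the risk of $\delta$ is at least $(\sqrt{\bar\rho}-\sqrt{\Delta(\delta)})_+^2$.*

*(c) Suppose that some product model has Bayes risk $\bar\rho-g$, and that $\delta$ comes within $\eta$ of this risk. Then $|\sqrt{\Delta(\delta)}-\sqrt g|\le\sqrt\eta$.*

By (a) and (b), an estimator that is never much worse than linear shrinkage is never much better. Part (c) gives the exact price of a nonparametric empirical Bayes rule. For instance, take standard normal noise and a bounded nondegenerate prior, so that $g>0$. The risk of the estimator of Jiang and Zhang (2009) tends to $\rho-g$ in this model. It therefore tends to $\rho+g$ in the twin, where the data have exactly the same distribution.

## 3. Asymptotic optimality among all estimators

We return to fixed means, which may be related to the $\tau_i$ in any way. For a configuration, let $P_p$ be the distribution of $(\tau_J,Y_J)$ when $J$ is uniform on $\{1,\dots,p\}$. A sequence of configurations, one for each $p$, *has limit* $P$ if

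(A) $P_p$ converges weakly to $P$;

(B) $\sup_p\,p^{-1}\sum_iEY_i^4<\infty$.

For a distribution $P$ on $T\times I$, let $m(\tau)$, $S(\tau)$ and $v(\tau)$ be computed from the conditional law of $Y$ given $\tau$. Let $\mathcal P$ be the set of $P$ with $EY^4<\infty$ and $v(\tau)\le S(\tau)$ almost surely. For $P\in\mathcal P$, define $b(\tau)$ as in (2.2), and put
$$L_P(\tau,y)=\{1-b(\tau)\}y+b(\tau)m(\tau),\qquad \rho(P)=E\big[v(\tau)\{1-b(\tau)\}\big].$$
For normal data, this is the conditionally linear oracle of Weinstein et al. (2018).

Call a sequence of estimators *optimal at* $P$ if $\limsup_pR_p\le\rho(P)$ along every sequence of configurations with limit $P$. The next theorem justifies the name.

**Theorem 3.1.** *Let $P\in\mathcal P$, and let $\delta=\delta^{(p)}$ be any sequence of estimators, possibly depending on $P$.*

*(a) There is a sequence of configurations with limit $P$ along which $\liminf_pR_p(\delta)\ge\rho(P)$.*

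*(b) If $\delta$ is optimal at $P$ and the $(\tau_i,Y_i)$ are i.i.d. from $P$, then*
$$\frac1p\sum_{i=1}^p\{\delta_i-L_P(\tau_i,Y_i)\}^2\to0\quad\text{in probability}.$$
*Consequently, $l_p(\delta)\to\rho(P)$ in probability in every i.i.d. hierarchical model that has marginal $P$ and satisfies (2.1) conditionally on $\tau$.*

So an optimal estimator cannot gain even at the normal, Poisson or binomial models that happen to have marginal $P$.

To attain the bound, we adapt the group-linear estimator of Weinstein et al. (2018). Sort the observations by $\tau_i$ and divide them into consecutive blocks $B$, each of size between $n$ and $2n$. With $\bar Y_B$ the block mean, set
$$\hat\theta^{\,\mathrm B}_i=Y_i-\hat b_B(Y_i-\bar Y_B),\qquad \hat b_B=\min\Big\{1,\ \frac{\sum_{j\in B}U_{\tau_j}(Y_j)}{\sum_{j\in B}(Y_j-\bar Y_B)^2}\Big\},\qquad i\in B.$$
If the denominator vanishes, we take $\hat b_B=1$.

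**Theorem 3.2.** *Every limit of a sequence of configurations belongs to $\mathcal P$. If $n\to\infty$ and $n/p\to0$, then $\hat\theta^{\,\mathrm B}$ is optimal at every $P\in\mathcal P$.*

No smoothness of $m(\tau)$ or $b(\tau)$ is required. Together, Theorems 3.1 and 3.2 identify the optimal limiting risk over all estimators at every $P$.

They also strengthen the guarantee for the semiparametric estimator $\hat\theta^{\,\mathrm{SM}}$ of Xie, Kou and Brown (2016). That estimator minimizes URE over rules $(1-b_i)Y_i+b_i\mu$, where $b_i\in[0,1]$ is nonincreasing in $\tau_i$, $\mu\in I$ and $|\mu|\le\max_i|Y_i|$.

**Corollary 3.3.** *The estimator $\hat\theta^{\,\mathrm{SM}}$ is optimal at every $P\in\mathcal P$ for which $m(\tau)$ is constant and $b(\tau)$ is nonincreasing. This includes every $P\in\mathcal P$ that arises from a hierarchical model with $\theta$ independent of $\tau$.*

## 4. Beyond quadratic variance functions

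### 4.1. A characterization

Definition (2.1) makes sense for any function $V$. Theorem 2.1 has the following converse.

**Theorem 4.1.** *Let $I$ be compact. Suppose that $V$ is positive and continuously differentiable on $I$, and is not a polynomial of degree at most two. Then there is a distribution $F$ on three points such that, for all large $\tau$, models for $(F,\tau)$ exist and*
$$\min_{\delta}\ \max_{\text{models}}E\{\delta(Y)-\theta\}^2\;<\;\min_{\delta\text{ affine}}\ \max_{\text{models}}E\{\delta(Y)-\theta\}^2.$$

Quadratic variance is usually assumed because it makes the risk of a linear rule estimable. Theorems 2.1 and 4.1 show that it is also the exact condition under which linear rules always suffice.

### 4.2. Models without an unbiased risk estimate

In this subsection $T$ and $I$ are compact intervals. Our knowledge of the noise is described by an arbitrary nonempty set $\mathcal Q$ of pairs $(\tau,Q)$, closed under weak convergence. For example, $\mathcal Q$ may impose a continuous variance function, a bound on a higher moment, symmetry or a parametric form. Configurations now consist of members of $\mathcal Q$, and $\theta_Q$ denotes the mean of $Q$.

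A prior $\Pi$ on $\mathcal Q$ induces a distribution $P_\Pi$ of $(\tau,Y)$. Let $r(\Pi)$ be the Bayes risk for estimating $\theta_Q$ from $(\tau,Y)$. By compactness, the limit of any sequence of configurations is of the form $P_\Pi$. For $P$ of this form, put
$$\rho_{\mathcal Q}(P)=\max\{r(\Pi):P_\Pi=P\}.$$
This is a $\Gamma$-minimax risk over observationally equivalent priors. Such quantities have been studied for binomial data by Skibinsky (1968) and Li and Yang (2026).

Call continuous functions $\delta:T\times I\to I$ and $u:T\times I\to\mathbb R$ a *conservative pair* if
$$\int u(\tau,y)\,Q(dy)\ \ge\ \int\{\delta(\tau,y)-\theta_Q\}^2\,Q(dy)\qquad\text{for all }(\tau,Q)\in\mathcal Q. \tag{4.1}$$
Equality in (4.1) would make $u$ an unbiased risk estimate.

Consider the conservative pairs whose two components have Lipschitz constant at most $\log p$. Choose among them a pair $(\hat\delta,\hat u)$ that minimizes $p^{-1}\sum_iu(\tau_i,Y_i)$ to within $1/p$. This is a convex problem. Set $\hat\theta^{\,\mathrm C}_i=\hat\delta(\tau_i,Y_i)$.

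**Theorem 4.2.** *Let $P=P_\Pi$ for some $\Pi$. Then*
$$\rho_{\mathcal Q}(P)=\inf\Big\{\int u\,dP:\ (\delta,u)\text{ conservative}\Big\}. \tag{4.2}$$
*Along every sequence of configurations with limit $P$, we have $\limsup_pR_p(\hat\theta^{\,\mathrm C})\le\rho_{\mathcal Q}(P)$. Every sequence of estimators has $\liminf_pR_p\ge\rho_{\mathcal Q}(P)$ along some such sequence.*

The following example shows how much additional knowledge it takes for nonlinear rules to help.

**Example 2.** Let the noise have variance 1 and fourth moment at most $K\ge1$. Let $F$ be uniform on the four points $\pm R\pm1$, where $R>1$. Every affine rule has risk at least $\rho=R^2/(R^2+1)$. If $K\ge(2R+2)^2$, the twin satisfies the moment bound, so linear shrinkage is optimal.

Now consider $s=R\operatorname{sign}(Y)$. Using $(Y-s)^2=1$ and $EY(Y-\theta)=1$, we find $E(s-\theta)^2=2E\,s(Y-\theta)$. For $\theta\ge0$,
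$$E\{s(Y-\theta)\mid\theta\}=2R\,E\{(\theta-Y)1_{\{Y<0\}}\mid\theta\}\le\frac{2RK}{(R-1)^3},$$
and the case $\theta<0$ is symmetric. The risk of $s$ therefore tends to zero if $K=o(R^2)$. Separated clusters can be exploited once the kurtosis of the noise is known to be small compared with their squared separation.

## 5. Summary

When only a quadratic variance function is known, linear shrinkage is optimal among all estimators at every distribution of the data, and it is asymptotically the only optimal procedure. No other smooth positive variance function has this property for all sample sizes. In general models with bounded observations, a conservative risk estimate can take the place of an unbiased one.

The lower bounds use the fact that the shape of the noise may vary from one coordinate to another, as the two-moment model permits. They do not apply if the noise is known to have a common shape or to be nearly normal. Nor do they apply if the replicates behind each $Y_i$ are observed, as in Ignatiadis et al. (2023). Our results show that some such extra information is necessary for any guaranteed improvement on linear shrinkage. We have not studied confidence intervals, or convergence rates in Theorem 4.2.

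## Appendix: Proofs

We prove Theorem 2.1 in vector notation. The *scalar case* is $d=1$, with $V\ge0$ on the interval $I$. The *vector case* is $I=\mathbb R^d$, with $V\ge0$ everywhere.

Write $U=U_\tau$, and fix a finite set $X\subset I$. For a probability distribution $G$ on $X$, let $m_G$ be its mean, and put
$$S_G=\int|x-m_G|^2\,dG,\qquad v_G=\int U\,dG\ge0.$$
Let $\mathcal C=\{G:S_G\ge v_G\}$ and $\mathcal C_0=\{G:S_G=v_G\}$. Both sets are compact. Since
$$S_G-v_G=\frac{\tau S_G-V(m_G)}{\tau+\nu_2},$$
$\mathcal C_0$ consists exactly of the distributions on $X$ with the prescribed variance $V(m_G)/\tau$.

For $h:X\to\mathbb R^d$ and $G\in\mathcal C$, define
$$\Gamma_h(G)=\frac{v_G}{S_G}\int\langle h(x),x-m_G\rangle\,dG(x),$$
with $\Gamma_h(G)=0$ if $S_G=0$. This function is continuous on $\mathcal C$, because the ratio lies in $[0,1]$ and the integral is $O(S_G^{1/2})$. The key step is a maximum principle.

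**Lemma A.1.** *Suppose that $\mathcal C$ is nonempty. For all $\phi:X\to\mathbb R$ and $h:X\to\mathbb R^d$, the function $\Psi(G)=\int\phi\,dG+\Gamma_h(G)$ attains its maximum over $\mathcal C$ at a point of $\mathcal C_0$.*

*Proof.* Among the maximizers, choose $G$ with the largest value of $\sum_xG(\{x\})^2$. Drop the subscript $G$, and suppose that $S>v$. Then $G$ has at least two atoms.

It suffices to find a nondegenerate segment of probability distributions, centered at $G$, on which $\Psi$ is convex. A short enough piece of it lies in $\mathcal C$, since $S>v$. On that piece $\Psi$ is convex with an interior maximum, and hence constant. One endpoint then has a larger sum of squared masses, which is a contradiction.

Put $\beta=S^{-1}\int\langle h(x),x-m\rangle\,dG$, and define
$$\tilde h(x)=h(x)-\int h\,dG-\beta(x-m),\qquad k(x)=\langle\tilde h(x),x-m\rangle.$$
Then $\int\tilde h\,dG=0$ and $\int k\,dG=0$. For $G'\in\mathcal C$ near $G$, we have $\Gamma_h(G')-\Gamma_{\tilde h}(G')=\beta v_{G'}$, which is affine in $G'$. So we need only consider the convexity of $\Gamma_{\tilde h}$.

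Let $y$ be an atom of $G$, and let $z=y-m$. Let $G_\varepsilon$ be the mixture of $G$ and the point mass at $y$ with weights $1-\varepsilon$ and $\varepsilon$. This is a probability distribution for small $\varepsilon$ of either sign. Direct calculation gives
$$S_{G_\varepsilon}=(1-\varepsilon)(S+\varepsilon|z|^2),\qquad v_{G_\varepsilon}=v+\varepsilon\{U(y)-v\},$$
$$\int\langle\tilde h(x),x-m_{G_\varepsilon}\rangle\,dG_\varepsilon=\varepsilon(1-\varepsilon)k(y).$$
Therefore
$$\Gamma_{\tilde h}(G_\varepsilon)=\frac{\varepsilon k(y)v}{S}-\frac{k(y)D(y)}{S}\cdot\frac{\varepsilon^2}{S+\varepsilon|z|^2},\qquad D(y)=v|z|^2-S\{U(y)-v\}. \tag{A.1}$$
The function $\varepsilon^2/(S+\varepsilon|z|^2)$ is convex near zero. It is thus enough to find an atom with $k(y)D(y)\le0$.

Write $U(m+x)=U(m)+\langle a,x\rangle+c|x|^2$, so that $v=U(m)+cS$. For $z\ne0$,
$$D(y)=U(m)|z|^2-S\langle a,z\rangle+cS^2=|z|^2\,U(y^*),\qquad y^*=m-\frac{Sz}{|z|^2}. \tag{A.2}$$
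Hence $D(y)\ge0$ whenever $y^*\in I$. If $z=0$, then $k(y)=0$.

In the vector case, $y^*\in I$ always. Since $\int k\,dG=0$, some atom has $k(y)\le0$, and we are done.

In the scalar case, we distinguish three possibilities.

1. *$G$ has two atoms.* Then $\tilde h$ vanishes on both, being orthogonal to $1$ and $x$ in $L^2(G)$. So $k(y)=0$ at either atom.

2. *$G$ has three atoms $y_1<y_2<y_3$.* From $\int\tilde h(x)(x-y_2)\,dG=0$ we get $\tilde h(y_1)\tilde h(y_3)\ge0$. Since $y_1<m<y_3$, it follows that $k(y_1)k(y_3)\le0$, so $k\le0$ at one of these two atoms. The inequality $\int(y_3-x)(x-y_1)\,dG\ge0$ gives $S\le(y_3-m)(m-y_1)$. Hence $y_1^*$ and $y_3^*$ both lie in $[y_1,y_3]\subset I$, and $D\ge0$ at both atoms.

3. *$G$ has four or more atoms.* As is usual in moment problems, take a nonzero signed measure on the atoms that annihilates $1$, $x$ and $x^2$. Perturbing $G$ in this direction leaves $m$, $S$ and $v$ unchanged, so $\Psi$ is affine along the resulting segment.

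In each case the required segment exists. ∎

**Proof of Theorem 2.1.** Suppose first that $F$ has finite support $X$, so that $F\in\mathcal C$. For $G\in\mathcal C$ and $x\in X$, put
$$\gamma_G(x)=\frac{v_G}{S_G}\,G(\{x\})\,(x-m_G),$$
with $\gamma_G=0$ if $S_G=0$. Every linear functional of $(G,\gamma_G)$ has the form $\Psi$ of Lemma A.1. The set $\{(Q,\gamma_Q):Q\in\mathcal C_0\}$ is compact, and by the lemma no hyperplane strictly separates $(F,\gamma_F)$ from it. Hence
$$(F,\gamma_F)=\sum_j\pi_j\,(Q_j,\gamma_{Q_j})$$
for finitely many $Q_j\in\mathcal C_0$ and probabilities $\pi_j$.

Draw $J$ from $\pi$, draw $Y$ from $Q_J$, and set $\theta=m_{Q_J}$. Then $Y\sim F$. The two moment conditions in (2.1) hold given $J$, and hence given $\theta$. For each $x\in X$,
$$E\{(Y-\theta)1_{\{Y=x\}}\}=\sum_j\pi_j\gamma_{Q_j}(x)=\gamma_F(x)=b\,F(\{x\})(x-m).$$
This says that $E(\theta\mid Y)=L(Y)$.

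Now let $F$ be general. If $v=S$, take $\theta\equiv m$. If $v<S$, choose finitely supported distributions $F_n$ on $I$ that converge to $F$ weakly and in second moment. For large $n$ they have twins $(\theta_n,Y_n)$, with linear rules $L_n$ whose coefficients converge to those of $L$.

The variables $|Y_n|^2$ are uniformly integrable. So are the $|\theta_n|^2$, because $|\theta_n|^2\le E(|Y_n|^2\mid\theta_n)$. Along a subsequence, $(\theta_n,Y_n)$ converges in distribution to some $(\theta,Y)$ on $I\times I$. For bounded continuous $f$, uniform integrability allows us to pass to the limit in
$$E f(\theta_n)(Y_n-\theta_n)=0,\qquad E f(\theta_n)\{|Y_n-\theta_n|^2-V(\theta_n)/\tau\}=0,$$
$$E f(Y_n)\{\theta_n-L_n(Y_n)\}=0.$$
The limiting identities say that $(\theta,Y)$ is a linear twin. ∎

**Proof of Corollary 2.2.** The first assertion of (a) is (2.3). In the product of the twins, independence gives $E(\theta_i\mid\mathbf Y)=L_i(Y_i)$, so the risk of $\delta$ is $\bar\rho+\Delta(\delta)$. Part (b) is the triangle inequality in $L^2$.

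For (c), let $\delta^*$ be the Bayes rule of the given model. The excess risk of any estimator is its average squared $L^2$ distance from $\delta^*$. This distance is $g$ for $(L_i)$ and at most $\eta$ for $\delta$. The triangle inequality again gives the claim. ∎

**Proof of Theorem 3.1.** Let $F_\tau$ be the conditional law of $Y$ given $\tau$. The statement that a law is a linear twin for $(F_\tau,\tau)$ consists of countably many Borel conditions on that law and $\tau$. By Theorem 2.1 and the Jankov–von Neumann selection theorem (Kechris, 1995, Theorem 18.1), twins can be chosen measurably for almost all $\tau$.

We obtain i.i.d. triples $(\tau_i,\theta_i,Y_i)$ with $(\tau_i,Y_i)\sim P$ and
$$E(\theta_i\mid\tau_i,Y_i)=L_P(\tau_i,Y_i)=:\Lambda_i,\qquad E(\Lambda_i-\theta_i)^2=\rho(P).$$
Let $Q_i$ be the conditional law of $Y_i$ given $(\tau_i,\theta_i)$. Almost surely, $(\tau_i,Q_i)_{i\le p}$ is a configuration, and the risk of $\delta$ at it is the conditional expectation of $l_p(\delta)$.

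Let $d$ be a metric for weak convergence. By the law of large numbers, there are $\eta_p\to0$ such that the events
$$\mathcal E_p=\Big\{d(P_p,P)\le\eta_p,\ \int y^4\,dP_p\le\int y^4\,dP+1\Big\}$$
have probability tending to one. These events depend only on the configuration.

Fix $M>\rho(P)$, and put $\Delta_p=p^{-1}\sum_i(\delta_i-\Lambda_i)^2$. Let $\delta'$ be the Euclidean projection of $\delta$ onto the ball with center $\Lambda$ and radius $\sqrt{pM}$. Since $\Lambda$ is the posterior mean,
$$E\,l_p(\delta')=\rho(P)+E\min(\Delta_p,M).$$
The variables $l_p(\delta')\le2M+2l_p(\Lambda)$ are uniformly integrable. With probability tending to one we have $l_p(\Lambda)\le M$. On that event the vector of means lies in the ball, so $l_p(\delta')\le l_p(\delta)$. Consequently,
$$E\{1_{\mathcal E_p}\,l_p(\delta)\}\ge\rho(P)+E\min(\Delta_p,M)-o(1).$$
For each large $p$, some configuration in $\mathcal E_p$ therefore has risk at least the right-hand side. These configurations have limit $P$, which proves (a).

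If $\delta$ is optimal at $P$, the same bound forces $E\min(\Delta_p,M)\to0$. This is the first claim of (b). In any i.i.d. hierarchical model with marginal $P$, we have $l_p(\Lambda)\to\rho(P)$ by (2.3). The second claim follows from $|l_p(\delta)^{1/2}-l_p(\Lambda)^{1/2}|\le\Delta_p^{1/2}$. ∎

**Proof of Theorem 3.2.** Note that $U_\tau(y)\le C(1+y^2)$ uniformly on $T\times I$. By (A) and (B), the $P_p$-integrals of continuous functions bounded by $C(1+y^2)$ converge to their $P$-integrals. Also $\int y^4\,dP<\infty$.

For bounded continuous $w\ge0$ and $\mu$,
$$\int w(\tau)\big[\{y-\mu(\tau)\}^2-U_\tau(y)\big]\,dP_p=\frac1p\sum_iw(\tau_i)\{\theta_i-\mu(\tau_i)\}^2\ge0.$$
Let $p\to\infty$, and then let $\mu\to m$ in $L^2(P)$. This gives $E\,w(\tau)\{S(\tau)-v(\tau)\}\ge0$ for all such $w$, so $P\in\mathcal P$.

Next fix a block $B$. Write $e_i=Y_i-\theta_i$ and $U_i=U_{\tau_i}(Y_i)$, and let sums run over $B$. The coefficient $\hat b_B$ minimizes
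$$A(t)=\sum\{(1-2t)U_i+t^2(Y_i-\bar Y_B)^2\}$$
over $t\in[0,1]$. For every such $t$,
$$\sum\{e_i-t(Y_i-\bar Y_B)\}^2-A(t)=\sum(e_i^2-U_i)-2t\sum(e_iY_i-U_i)+2t\bar Y_B\sum e_i.$$
The right-hand side is at most
$$Z_B=\Big|\sum(e_i^2-U_i)\Big|+2\Big|\sum(e_iY_i-U_i)\Big|+2\Big|\bar Y_B\sum e_i\Big|.$$
The first two sums have independent centered terms. Also,
$$E\Big|\bar Y_B\sum e_i\Big|\le|B|^{-1/2}\sum EY_i^2\le\Big(\sum EY_i^4\Big)^{1/2}.$$
Hence $EZ_B\le C\{\sum(1+EY_i^4)\}^{1/2}$.

Replacing $\bar Y_B$ by a constant can only increase $A(t)$. Moreover,
$$E\{(1-2t)U_i+t^2(Y_i-\mu)^2\}=(1-t)^2\operatorname{Var}(Y_i)+t^2(\theta_i-\mu)^2=:r_i(t,\mu).$$
Sum over the at most $p/n$ blocks and apply the Cauchy–Schwarz inequality. For all constants $t_B\in[0,1]$ and $\mu_B\in\mathbb R$, we obtain
$$R_p(\hat\theta^{\,\mathrm B})\le\frac1p\sum_B\sum_{i\in B}r_i(t_B,\mu_B)+\frac{C}{\sqrt n}\Big(1+\frac1p\sum_{i=1}^pEY_i^4\Big)^{1/2}. \tag{A.3}$$

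Let $t:T\to[0,1]$ and $\mu:T\to\mathbb R$ be continuous functions of bounded variation. Take $t_B$ and $\mu_B$ to be their values at the smallest $\tau_i$ in $B$, and let $\omega_B$ be the sum of their oscillations over the $\tau_i$ in $B$. The blocks are consecutive, so $\sum_B\omega_B=O(1)$. For $i\in B$,
$$|r_i(t_B,\mu_B)-r_i(t(\tau_i),\mu(\tau_i))|\le C'(1+EY_i^2)\,\omega_B,$$
where $C'$ depends only on $\sup|\mu|$. By Cauchy–Schwarz and (B), the average of these errors is $O(\sqrt{n/p})$. Furthermore,
$$\frac1p\sum_ir_i(t(\tau_i),\mu(\tau_i))\to E\big[(1-2t)v+t^2\{S+(m-\mu)^2\}\big], \tag{A.4}$$
where the functions on the right are evaluated at $\tau$.

Thus $\limsup_pR_p(\hat\theta^{\,\mathrm B})$ is at most the right-hand side of (A.4). Let $t\to b$ in probability and $\mu\to m$ in $L^2(P)$. The right-hand side then tends to $\rho(P)$. ∎

**Proof of Corollary 3.3.** We use Theorem 2.2 of Xie, Kou and Brown (2016). It states that $\limsup_p\{R_p(\hat\theta^{\,\mathrm{SM}})-R_p(\delta)\}\le0$ for every $\delta$ in the class over which URE is minimized, even with data-dependent coefficients. Its proof applies without change to triangular arrays.

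Its assumptions are bounds on the averages of $\operatorname{Var}(Y_i)$, $\theta_i^2\operatorname{Var}(Y_i)$ and $\operatorname{Var}(Y_i^2)$, bounds on $\tau_i/(\tau_i+\nu_2)$ and $\nu_1/(\tau_i+\nu_2)$, and $E\max_iY_i^2=O(p^{1-\epsilon})$ for some $\epsilon>0$. All of these follow from (B) and $\tau_i\ge\tau_0$.

Take $b_i=t(\tau_i)$, with $t:T\to[0,1]$ continuous and nonincreasing. As center, take the constant $m$ truncated to $[-\max_i|Y_i|,\max_i|Y_i|]$; this point lies in $I$. It is bounded, and it tends to $m$ in probability by (A), independence and the fact that $P(|Y|\ge|m|)>0$. The risk of this rule therefore tends to the limit in (A.4) with $\mu=m$. Now let $t\to b$ almost surely, which is possible because $b$ is nonincreasing.

If $\theta$ is independent of $\tau$, then $m(\tau)=E\theta$ and $b(\tau)=EV(\theta)/\{EV(\theta)+\tau\operatorname{Var}(\theta)\}$, which is nonincreasing. ∎

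**Proof of Theorem 4.1.** For $x\ne y$, put
$$c(x,y)=\frac{V(y)-V(x)-V'(x)(y-x)}{(y-x)^2}.$$
Fix $x_1\in I$. Since $V$ is not quadratic, there are $x_2$ and $x_3$ with $c(x_1,x_2)<c(x_1,x_3)$. Write $c_{ij}=c(x_i,x_j)$.

Let $F$ put mass $w_j=\eta/(x_j-x_1)^2$ on $x_j$ for $j=2,3$, and the remaining mass $w_1$ on $x_1$. Under $F$,
$$\beta:=\frac{\operatorname{Cov}(Y^2,Y)}{S}=\frac{\sum_{i<j}w_iw_j(x_i-x_j)^2(x_i+x_j)}{\sum_{i<j}w_iw_j(x_i-x_j)^2}=x_1+\frac{x_2+x_3}2+O(\eta).$$
Below, $\eta$ is small and fixed, and $\tau\to\infty$. The $o(1)$ terms are uniform over models, and the constants in $O(\eta)$ do not depend on $\tau$.

*Step 1: expansions.* In a model for $(F,\tau)$, let $x_N$ be a support point nearest to $\theta$. Chebyshev's inequality gives $\Pr(Y\ne x_N\mid\theta)=O(1/\tau)$. Hence $\theta-x_N=E(Y-x_N\mid\theta)=O(1/\tau)$, and $\Pr(N=i)=w_i+o(1)$. For $i\ne j$, define
$$a_{ij}=\tau E\{(Y-\theta)^2;\ N=i,\ Y=x_j\}.$$
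On the event $Y=x_N$, both $(Y-\theta)^2$ and $V(Y)-V(\theta)-V'(\theta)(Y-\theta)$ are $o(1/\tau)$. Using $E(Y-\theta\mid\theta)=0$, we obtain
$$\sum_{j\ne i}a_{ij}=w_iV(x_i)+o(1), \tag{A.5}$$
$$\tau\{EV(Y)-EV(\theta)\}=\sum_{i\ne j}a_{ij}c_{ij}+o(1), \tag{A.6}$$
$$\tau E(Y-\theta)Y^2=\tau E(Y-\theta)^2(Y+\theta)=\sum_{i\ne j}a_{ij}(x_i+x_j)+o(1). \tag{A.7}$$

*Step 2: a particular model.* Let $j(i)$ minimize $c_{ij}$ over $j\ne i$, so that $j(1)=2$. For large $\tau$, the intermediate value theorem gives a distribution $Q_i$ on $\{x_i,x_{j(i)}\}$ that has the prescribed variance and puts mass $O(1/\tau)$ on $x_{j(i)}$. Since $Q_i$ tends to the point mass at $x_i$, the distribution $F$ is eventually a mixture of $Q_1$, $Q_2$ and $Q_3$. This mixture is a model, and in it $a_{ij}=0$ unless $j=j(i)$.

*Step 3: a model maximizing $EV(\theta)$ is not linear.* Comparing such a model with that of Step 2, by means of (A.5) and (A.6), shows that it has $a_{13}=o(1)$. By (A.5) and (A.7), it satisfies
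$$\tau E(Y-\theta)Y^2=V(x_1)(x_1+x_2)+O(\eta)+o(1).$$
On the other hand, if $E(\theta\mid Y)$ is affine in a model, then
$$E(\theta\mid Y)=Y-b(Y-m),\qquad b=\frac{EV(\theta)}{\tau S}. \tag{A.8}$$
In that case
$$\tau E(Y-\theta)Y^2=\beta\,EV(\theta)=V(x_1)\Big(x_1+\frac{x_2+x_3}2\Big)+O(\eta)+o(1).$$
Since $V(x_1)>0$ and $x_2\ne x_3$, the two expressions are incompatible for small $\eta$ and large $\tau$.

*Step 4: conclusion.* The models form a compact convex set. The risk is linear in the model and convex in the rule. By the minimax theorem (Sion, 1958), the minimax risk equals the Bayes risk of a least favorable model $\lambda$.

Suppose that an affine rule attains the minimax risk. Then it is the Bayes rule for $\lambda$, and $\lambda$ maximizes its risk. The rule has the form (A.8), with $b<1/2$ for large $\tau$. Its risk in an arbitrary model is $(1-2b)EV(\theta)/\tau+b^2S$. So $\lambda$ maximizes $EV(\theta)$, contradicting Step 3.

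Finally, the maximum risk is a continuous coercive function of the coefficients of an affine rule. Its minimum is therefore attained, and the inequality is strict. ∎

**Proof of Theorem 4.2.** For continuous $\delta:T\times I\to I$ and $u:T\times I\to\mathbb R$, and a prior $\Pi$ on $\mathcal Q$, put
$$H(\Pi;\delta,u)=\int u\,dP+E_\Pi\big[\{\delta(\tau,Y)-\theta_Q\}^2-u(\tau,Y)\big].$$
This is continuous and affine in $\Pi$, which ranges over a compact convex set. It is continuous and convex in $(\delta,u)$. Sion's theorem therefore gives $\inf_{\delta,u}\max_\Pi H=\max_\Pi\inf_{\delta,u}H$.

On the right, the infimum is $-\infty$ unless $P_\Pi=P$. When $P_\Pi=P$, it equals $r(\Pi)$, because continuous rules are dense in $L^2(P)$. On the left, adding a constant to $u$ does not change $H$. We may thus normalize $u$ so that the largest difference between the right and left sides of (4.1) is zero. This proves (4.2).

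In (4.2) we may restrict attention to Lipschitz pairs. To see this, approximate both functions uniformly and add a small constant to $u$.

Let $W_p$ be the $L^1$ Wasserstein distance between the empirical distribution of the triples $(\tau_i,\theta_i,Y_i)$ and its expectation. Partitioning the compact sample space into cubes of side $s$ gives
$$EW_p\le C\{s+(s^{-3}/p)^{1/2}\},$$
so $EW_p=O(p^{-1/5})$. For all conservative pairs with Lipschitz constants at most $\log p$, simultaneously,
$$l_p(\delta)\le\int u\,dP_p+CW_p\log p\le\frac1p\sum_iu(\tau_i,Y_i)+C'W_p\log p.$$

The pair $(\hat\delta,\hat u)$ can be chosen measurably from a countable dense subset of this class. For any fixed Lipschitz conservative pair $(\delta_0,u_0)$ and all large $p$, it follows that
$$R_p(\hat\theta^{\,\mathrm C})\le\int u_0\,dP_p+O(p^{-1/5}\log p)\to\int u_0\,dP.$$
Together with (4.2), this gives the upper bound.

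For the lower bound, draw the $(\tau_i,Q_i)$ independently from a prior that attains $\rho_{\mathcal Q}(P)$, and let $\Lambda_i$ be the Bayes rule for that prior. The proof of Theorem 3.1(a), from the definition of $\mathcal E_p$ onward, then applies with $\rho_{\mathcal Q}(P)$ in place of $\rho(P)$. ∎
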